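\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\CC P}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sasakian Smale-Barden manifolds as cyclic covers]{Semi-regular Sasakian Smale-Barden manifolds as cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mu\~noz and Tralle proved that a Smale-Barden manifold $M$ with $H_2(M,\ZZ)=\ZZ^k\oplus(\bigoplus_i\ZZ_{m_i}^{2g_i})$ and $i(M)\in\{0,\infty\}$ carries a semi-regular Sasakian structure whenever $k\geq1$ and the $m_i$ are pairwise coprime. We give a short proof. All these manifolds come from one construction: a branched cyclic cover of a circle bundle over a blown-up Hirzebruch surface. The bundle is found by the Chinese remainder theorem, and the parity of one parameter decides whether the cover is spin.
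\end{abstract}

\section{Introduction}

A Riemannian manifold $(M,g)$ is {\it Sasakian} if its cone $(M\times\RR_+,\,t^2g+dt^2)$ is K\"ahler. The complex structure of the cone turns $t\frac{\partial}{\partial t}$ into a vector field on $M$, the {\it Reeb field}. The structure is {\it quasi-regular} if this field generates a circle action. It is {\it semi-regular} if, in addition, the orbit space $M/S^1$ is a topological manifold. See \cite{BG} and \cite{MRT} for these notions.

Closed simply connected $5$-manifolds are known as {\it Smale-Barden manifolds}. The {\it Barden invariant} $i(M)$ is read off from the homomorphism $w_2:H_2(M,\ZZ)\to\ZZ_2$. Only two of its values concern us: $i(M)=0$ means that $w_2=0$, and $i(M)=\infty$ means that $w_2$ is non-zero but vanishes on the torsion subgroup.

\begin{theorem}[\cite{B}, \cite{S}]\label{thm:SB}
Two Smale-Barden manifolds with isomorphic second integral homology groups and equal Barden invariants are diffeomorphic.
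\end{theorem}

Boyer and Galicki \cite[Chapter 10]{BG} ask which of these manifolds are Sasakian. Koll\'ar \cite{K} showed that a fixed point free circle action already limits the number of different powers of each prime that occur as orders of cyclic summands of $H_2(M,\ZZ)$. The following theorem treats the case where each prime occurs with at most one power.

\begin{theorem}[{Mu\~noz and Tralle \cite[Theorem 3]{MT}}]\label{thm:main}
Let $k\geq1$, let $m_1,\ldots,m_r\geq2$ be pairwise coprime, and let $g_1,\ldots,g_r\geq1$. Every Smale-Barden manifold $M$ with
 $$
 H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_{i=1}^r\ZZ_{m_i}^{2g_i}\Big),\qquad i(M)\in\{0,\infty\},
 $$
admits a semi-regular Sasakian structure.
\end{theorem}

The only proof we know of is the original one; see also the survey \cite{T}. It settles $k=1$ by two constructions, each divided into cases by parity, in which one solves equations for the orbit invariants of a Seifert bundle. It then raises $k$ by induction, with a further case analysis of $w_2$. It rests on the existence theory of Seifert bundles, Koll\'ar's criterion for $H_1(M,\ZZ)=0$, Nori's theorem \cite{N}, and a separate spectral sequence computation modulo $2$.

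Here we reverse the order of the choices. Given curves $D_i$ on a surface, we first pick a primitive ample class $L$ with
 $$
 L\equiv D_i \pmod{m_i}\quad\text{for all } i.
 $$
These congruences allow us to extract an $m_i$-th root of the equation of $D_i$ on the circle bundle of $L$, and $M$ is the resulting cover. It is simply connected by a count of sheets, and $w_2(M)$ comes from adjunction. One formula for $L$, given in (\ref{eqn:L}), then serves for all $k$, all $(m_i,g_i)$ and both Barden invariants. There is no induction, no case analysis in the computation of $w_2$, and no use of the four tools just listed.

Several ideas come from earlier work. Hyperelliptic curves on the surfaces $\FF_0$ and $\FF_1$, blow-ups to increase $b_2$, and an auxiliary rational curve of multiplicity $2$ all appear in \cite{MT}. Relating a Seifert bundle to its quotient circle bundle is standard \cite{OW}, \cite{K}. The sheaf computation in Proposition \ref{prop:homology} is a special case of Koll\'ar's \cite{K}, and we give it in full. The argument that meridians are central in Proposition \ref{prop:pi1} is an easy case of the one familiar from Zariski's problem \cite{FL}, \cite{N}.

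Besides Theorem \ref{thm:SB} and textbook facts on complex surfaces \cite{H}, \cite{L}, we use only the following form of the Lefschetz hyperplane theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FL}}]\label{thm:Lef}
Let $V$ be a smooth connected complex quasi-projective variety, and $\varphi:V\to\CP^N$ a morphism whose image has dimension at least $2$. For a general hyperplane $H$, the preimage $\varphi^{-1}(H)$ is connected and $\pi_1(\varphi^{-1}(H))\to\pi_1(V)$ is surjective.
\end{theorem}

\section{Cyclic covers and semi-regular Sasakian structures}\label{sec:covers}

Let $X$ be a simply connected smooth projective surface. Let $D=D_1\cup\ldots\cup D_r$ be a normal crossing divisor, where $D_i$ is a smooth connected curve of genus $g_i\geq0$. Let $m_i\geq2$ be pairwise coprime, and put $m=\prod m_i$. We denote a line bundle and its first Chern class by the same letter. Throughout this section we assume:
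\begin{enumerate}
\item[(a)] each $D_i$ is the preimage of a hyperplane under a morphism $\varphi_i:X\to\CP^{N_i}$ with two-dimensional image;
\item[(b)] $L$ is an ample line bundle whose class in $H^2(X,\ZZ)$ is primitive, and $\cO(D_i)=L\otimes A_i^{m_i}$ for some line bundles $A_i$.
\end{enumerate}

Let $f_i$ be a section of $L\otimes A_i^{m_i}$ defining $D_i$, and let $Z$ be the total space of $L^{-1}$ minus its zero section. Define
 \begin{equation}\label{eqn:Y}
 Y=\big\{(y,t_1,\ldots,t_r)\in L^{-1}\oplus A_1\oplus\ldots\oplus A_r \ \big|\ y\neq0,\ \ t_i^{m_i}=yf_i \text{ for all } i\big\},
 \end{equation}
with projections $q:Y\to Z$ and $\pi:Y\to X$. Since $D$ has normal crossings, those $yf_i$ that vanish at a given point of $Z$ are part of a local coordinate system there. So the equations (\ref{eqn:Y}) have independent differentials, and $Y$ is a smooth threefold. In local coordinates, $q$ raises the vanishing $t_i$ to the power $m_i$ and leaves the other coordinates unchanged. Away from $D$ it is an $m$-sheeted covering.

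The group $\CC^*$ acts on $Y$ by
 $$
 \lambda\cdot(y,t_1,\ldots,t_r)=(\lambda^my,\lambda^{m/m_1}t_1,\ldots,\lambda^{m/m_r}t_r).
 $$
By coprimality, the $m$-th roots of unity act on the $t_i$ through an isomorphism $\ZZ_m\cong\prod\ZZ_{m_i}$. Hence each fibre $\pi^{-1}(x)$ is a single orbit, whose stabilizer has order
 $$
 m(x)=\prod_{i\,:\,x\in D_i}m_i .
 $$
In particular $Y$ is connected. Fix Hermitian metrics on $L$ and the $A_i$, the one on $L$ having positive curvature, and set
 $$
 M=\{|y|=1\}\subset Y .
 $$
This is a closed $5$-manifold with $Y\cong M\times\RR_+$ and $M/S^1=X$.

\begin{proposition}\label{prop:sasaki}
The manifold $M$ admits a semi-regular Sasakian structure.
\end{proposition}

\begin{proof}
Put $h_i=|y|^{2/m-2/m_i}$. For $\varepsilon>0$, the positive smooth function
 $$
 \rho=|y|^{2/m}+\varepsilon\sum_i h_i|t_i|^2
 $$
on $Y$ satisfies $\rho(\lambda\cdot p)=|\lambda|^2\rho(p)$. As $L$ is positive, $|y|^{2/m}$ is strictly plurisubharmonic on $Z$. So its Levi form on $Y$ is semi-positive with kernel $\ker dq$. At a given point, this kernel is spanned by the $\partial/\partial t_i$ for which $t_i=0$. If $t_i=0$, the Levi form of $h_i|t_i|^2$ at the point is $h_i|dt_i|^2$. If $t_i\neq0$, then $h_i|t_i|^2$ is locally the pull-back of a smooth function on $Z$, and its Levi form vanishes on $\ker dq$. Thus the Levi form of $\sum h_i|t_i|^2$ is positive definite on $\ker dq$. By homogeneity and the compactness of $M$, the form $\frac{\sqrt{-1}}{2}\partial\bar\partial\rho$ is K\"ahler for small $\varepsilon$.

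Differentiating the homogeneity relation shows that $\frac12\operatorname{grad}\rho$ generates the $\RR_+$-action, which rescales the metric by $\lambda^2$. So $Y$ is a K\"ahler cone with radial function $\sqrt\rho$. Its link $\{\rho=1\}$ is Sasakian, and the Reeb field generates the $S^1$-action. Radial projection identifies the link equivariantly with $M$, whose orbit space is the manifold $X$.
\end{proof}

\begin{proposition}\label{prop:pi1}
The manifold $M$ is simply connected.
\end{proposition}

\begin{proof}
Let $Z_i\subset Z$ be the preimage of $D_i$, and let $Z'\subset Z$ and $Y'\subset Y$ be the preimages of $X-D$. Since $X$ is simply connected and $L$ is primitive, the boundary map $\pi_2(X)\to\pi_1(\CC^*)$ is onto, and $\pi_1(Z)=1$. Therefore $\pi_1(Z')$ is normally generated by meridians $\gamma_i$ of the $Z_i$.

We claim that $\gamma_i$ is central. Choose a tubular neighbourhood $T$ of $D_i$ that meets the other curves in unions of normal discs, and let $T'$ be the part of $Z'$ over $T$. By (a), the $\varphi_i$-preimage of any hyperplane close to the one defining $D_i$ lies in $T$. So Theorem \ref{thm:Lef}, applied to $Z'\to\CP^{N_i}$, shows that $\pi_1(T')\to\pi_1(Z')$ is onto. Now $Z|_T$ is an oriented disc bundle over $Z_i$, and rotating the discs gives a circle action on $T'$ whose orbits are meridians of $Z_i$. An orbit of a circle action is central in the fundamental group, which proves the claim.

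Thus $\pi_1(Z')$ is abelian and generated by the $\gamma_i$. The subgroup $G$ generated by the $\gamma_i^{m_i}$ then has index at most $m$. As $\gamma_i^{m_i}$ lifts to a meridian of $\{t_i=0\}$, we have $G\subset q_*\pi_1(Y')$. The latter subgroup has index exactly $m$, so the two coincide. Hence $\pi_1(Y')$ is generated by loops that are trivial in $Y$. Since $\pi_1(Y')\to\pi_1(Y)$ is onto, $\pi_1(M)=\pi_1(Y)=1$.
\end{proof}

\begin{proposition}\label{prop:homology}
The map $\pi^*$ induces an isomorphism $H^2(X,\ZZ)/\ZZ L\cong H^2(M,\ZZ)$, and
 $$
 H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\Big(\bigoplus_{i=1}^r\ZZ_{m_i}^{2g_i}\Big).
 $$
The class $w_2(M)$ is the reduction modulo $2$ of $\pi^*\big(K_X+\sum_i(m_i-1)A_i\big)$.
\end{proposition}

\begin{proof}
Cohomology has integer coefficients unless indicated. The groups $H^1(X)$ and $H^3(X)$ vanish, and $H^2(X)$ and $H^4(X)$ are torsion-free. The fibres of $\pi:M\to X$ are circles. So, with $\cF=R^1\pi_*\ZZ$, the Leray spectral sequence reduces to a Gysin sequence, which contains the exact pieces
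 \begin{gather}
 H^0(X,\cF)\to H^2(X)\xrightarrow{\ \pi^*\ }H^2(M)\to H^1(X,\cF),\label{eqn:G1}\\
 0\to H^3(M)\to H^2(X,\cF)\to H^4(X).\label{eqn:G2}
 \end{gather}
Evaluation on the loops $\theta\mapsto e^{2\pi\sqrt{-1}\,\theta}\cdot p$, $0\leq\theta\leq1$, defines a map from $\cF$ to the constant sheaf $\ZZ_X$. Such a loop runs $m(x)$ times around the fibre over $x=\pi(p)$, so the map identifies the stalk $\cF_x$ with $m(x)\ZZ$. We get an exact sequence of sheaves
 $$
 0\to\cF\to\ZZ_X\to\bigoplus_i(\ZZ_{m_i})_{D_i}\to0 .
 $$
As $\ZZ\to\bigoplus\ZZ_{m_i}$ is onto, its cohomology sequence gives $H^0(X,\cF)\cong\ZZ$, $H^1(X,\cF)=0$, and an exact sequence
 \begin{equation}\label{eqn:G3}
 0\to\bigoplus_iH^1(D_i,\ZZ_{m_i})\to H^2(X,\cF)\to H^2(X).
 \end{equation}

By (\ref{eqn:G1}), $\pi^*$ is onto and has cyclic kernel. This kernel contains the primitive class $L$, because $y$ trivializes $\pi^*L^{-1}$. So it equals $\ZZ L$, and $b_2(M)=b_2(X)-1$. By (\ref{eqn:G2}) and (\ref{eqn:G3}), the torsion subgroup of $H^3(M)\cong H_2(M)$ is $\bigoplus H^1(D_i,\ZZ_{m_i})=\bigoplus\ZZ_{m_i}^{2g_i}$.

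Finally, (\ref{eqn:Y}) presents $Y$ as the transverse zero set of a section of the pull-back of $\bigoplus A_i^{m_i}$. By adjunction,
 $$
 c_1(Y)=\pi^*\Big(-K_X-L+\sum_iA_i-\sum_im_iA_i\Big).
 $$
This class reduces to $w_2(M)$, since $Y\cong M\times\RR_+$. As $\pi^*L=0$, the formula follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

If no $m_i$ is even, we add the pair $(2,0)$ to the list of pairs $(m_i,g_i)$, which does not change the group. So we may assume that $m_1$ is even and $g_1\geq0$, while $m_i$ is odd and $g_i\geq1$ for $i>1$. Put $m=\prod m_i$. Choose $n\in\{0,1\}$ with $n\equiv g_1\pmod 2$; then $g_i\geq n$ for all $i$. Set $s=2$ if the prescribed Barden invariant is $0$, and $s=1$ if it is $\infty$.

\medskip
\noindent{\it The surface and the curves.} Let $\FF_n\to\CP^1$ be the Hirzebruch surface with fibre $F$ and a section $C$ with $C^2=-n$. Its canonical class is $K=-2C-(n+2)F$. Consider the classes
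 $$
 D_i=2C+b_iF,\qquad b_i=g_i+n+1 .
 $$
Note that $b_1$ is odd. Since $b_i>2n$, these classes are very ample \cite[V.2.18]{H}. By Bertini's theorem they are represented by smooth connected curves $D_i$ with normal crossings. From $K+D_i=(g_i-1)F$ we see that $D_i$ has genus $g_i$.

Let $X$ be the blow-up of $\FF_n$ at $k-1$ points that lie on different fibres and outside the $D_i$. Then (a) holds. The classes $C$, $F$ and the exceptional curves $E_1,\ldots,E_{k-1}$ form a basis of $\operatorname{Pic}X=H^2(X,\ZZ)$, so $b_2(X)=k+1$. Write $E=\sum E_j$, so that $K_X=-2C-(n+2)F+E$.

\medskip
\noindent{\it The line bundle.} Put
 \begin{equation}\label{eqn:L}
 L=(sm+2)\,C+b\,F-m\,E,
 \end{equation}
where $b$ is a large integer such that
 $$
 b\equiv b_i\pmod{m_i}\ \text{ for all } i,\qquad b\equiv1\pmod{sm+2}.
 $$
Such integers exist by the Chinese remainder theorem. Indeed, the first congruences prescribe an odd residue modulo $m$, and this is compatible with the last one because $\gcd(m,sm+2)=2$.

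The last congruence makes $L$ primitive. The components of the fibres of $X\to\CP^1$ have classes $F$, $E_j$ and $F-E_j$, on which $L$ has the positive degrees $sm+2$, $m$ and $(s-1)m+2$. So $L$ is ample on every fibre, and therefore ample for $b$ large \cite[1.7.8 and 1.7.10]{L}. Moreover,
 \begin{equation}\label{eqn:A}
 D_i-L=-sm\,C+(b_i-b)\,F+m\,E
 \end{equation}
is of the form $m_iA_i$ with $A_i\in\operatorname{Pic}X$. Thus (b) holds. By Section \ref{sec:covers} we obtain a Smale-Barden manifold $M$ with a semi-regular Sasakian structure and $H_2(M,\ZZ)=\ZZ^k\oplus(\bigoplus\ZZ_{m_i}^{2g_i})$.

\medskip
\noindent{\it The Barden invariant.} Since $m$ is even and $b$ is odd, $L\equiv F\pmod2$. By Proposition \ref{prop:homology}, the subgroup $H^2(M,\ZZ)\otimes\ZZ_2$ of $H^2(M,\ZZ_2)$ is therefore $H^2(X,\ZZ_2)/\langle F\rangle$, with basis $C,E_1,\ldots,E_{k-1}$. In this group $K_X=E$. Also $A_1=sC+E$, by (\ref{eqn:A}) and because $m/m_1$ is odd. As $m_1$ is the only even multiplicity,
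 $$
 w_2(M)=K_X+A_1=s\,C .
 $$
So $w_2(M)=0$ for $s=2$, and $w_2(M)\neq0$ for $s=1$. Being the reduction of an integral class, $w_2(M)$ vanishes on the torsion of $H_2(M,\ZZ)$. Hence $i(M)$ has the prescribed value, and by Theorem \ref{thm:SB}, $M$ is diffeomorphic to the given manifold. \hfill$\Box$

\begin{remark}
For $H_2(M,\ZZ)=\ZZ\oplus\ZZ_2^2$ we have $X=\FF_1$ and $D_1=2C+3F$. The class $L=6C+7F$ gives the spin manifold, and $L=4C+5F$ gives the non-spin one.
\end{remark}

\begin{thebibliography}{MRT}

\bibitem[B]{B} D. Barden, {\it Simply connected five-manifolds}, Ann. of Math. 82 (1965), 365--385.

\bibitem[BG]{BG} C. Boyer and K. Galicki, {\it Sasakian Geometry}, Oxford University Press, 2008.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, {\it Connectivity and its applications in algebraic geometry}, in: Algebraic Geometry, Lecture Notes in Math. 862, Springer, 1981, 26--92.

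\bibitem[H]{H} R. Hartshorne, {\it Algebraic Geometry}, Springer, 1977.

\bibitem[K]{K} J. Koll\'ar, {\it Circle actions on simply connected $5$-manifolds}, Topology 45 (2006), 643--671.

\bibitem[L]{L} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[MRT]{MRT} V. Mu\~noz, J. A. Rojo and A. Tralle, {\it Homology Smale-Barden manifolds with K-contact and Sasakian structures}, arXiv:1601.06136.

\bibitem[MT]{MT} V. Mu\~noz and A. Tralle, {\it On the classification of Smale-Barden manifolds with Sasakian structures}, arXiv:2002.00457.

\bibitem[N]{N} M. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem[OW]{OW} P. Orlik and P. Wagreich, {\it Seifert $n$-manifolds}, Invent. Math. 28 (1975), 137--159.

\bibitem[S]{S} S. Smale, {\it On the structure of $5$-manifolds}, Ann. of Math. 75 (1962), 38--46.

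\bibitem[T]{T} A. Tralle, {\it Some topics in Sasakian geometry, a survey}, arXiv:2308.04968.

\end{thebibliography}

\end{document}
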